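# First Milnor cohomology of a real hyperplane arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real hyperplane arrangement, we show that a primitive cube root of unity occurs in the monodromy on the first Milnor cohomology with multiplicity equal to the mod 3 Aomoto–Betti number. This equality was conjectured by Papadima and Suciu, and no condition on the multiplicities is needed. We also show that $-1$ is not an eigenvalue in rank at least 3. Hence the first Betti number of the Milnor fiber of a real arrangement has an explicit combinatorial formula whenever the number of hyperplanes is not divisible by 4. The main step attaches to a mod 3 cocycle a vector bundle of rank 3, which Melchior's inequality forces to be Bogomolov unstable.

## Introduction

Let $D$ be a reduced central hyperplane arrangement in $\mathbf C^n$, defined by a polynomial $f$ of degree $d$. We assume throughout that its rank, i.e. the codimension of the intersection of all its hyperplanes, is at least 3. We call $D$ *real* if each hyperplane has a real equation.

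Let $F=f^{-1}(1)$ be the Milnor fiber, and $H^j(F)_\lambda$ the $\lambda$-eigenspace of the monodromy on $H^j(F,\mathbf C)$. For $\lambda$ of order $k$, set
$$e_k=\dim H^1(F)_\lambda .$$
Then $e_1=d-1$, and $e_k=0$ unless $k\mid d$. We write $\zeta=\exp(2\pi\sqrt{-1}/3)$.

Budur and Saito [3] proved that the spectrum of $f$ is determined by the intersection lattice. The spectrum is an alternating sum over the cohomological degrees, and for $n=3$ the information needed to separate the degrees is exactly $H^1(F)$. Whether the numbers $e_k$ are combinatorial is a long-standing problem, which has been open also for real arrangements, see [2], [6], [14], [19].

There is a conjectural answer. For an edge $p$ of codimension 2, let $m_p$ be the number of hyperplanes containing it, and let $\nu_m$ be the number of such edges with $m_p=m$. A function $H\mapsto c_H\in\mathbf F_3$ on the set of hyperplanes is a *cocycle* if, for every $p$,
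$$\sum_{H\supset p}c_H=0\ \text{ when }3\mid m_p,\qquad c\text{ is constant on }\{H\supset p\}\ \text{ when }3\nmid m_p .$$
The mod 3 Aomoto–Betti number $\beta_3$ is the dimension of the space of cocycles modulo constants. One always has $e_3\le\beta_3$, and equality is part of Conjecture 1.9 of Papadima and Suciu [14]. They proved it when no $m_p$ belongs to $\{6,9,12,\dots\}$. The case of double and triple points had been studied by Libgober [10]. Our main result is the following.

**Theorem 1.** *If $D$ is real, then $e_3=\beta_3$.*

The analogue for the prime 2 is false for real arrangements, by Yoshinaga's icosidodecahedral example [20].

Under the hypothesis of [14], a nonconstant cocycle is a 3-net. Thus $f$ is a product of three linearly dependent forms (see also [7]), and this relation produces a cohomology class. In the presence of higher multiplicities a cocycle gives only congruences, and such a linear relation need not exist, see (3.3). We prove that it exists up to cubes. This holds for a larger class of arrangements.

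**Theorem 2.** *Assume that $n=3$, that the hyperplanes are defined over a subfield of $\mathbf C$ not containing $\zeta$, and that*
$$d+2\nu_2>\sum_{j\ge2}3j\,\nu_{3j}.\tag{0.1}$$

(i) *Let $c$ be a nonconstant cocycle, and write $f=f_0f_1f_2$, where $f_i$ defines the hyperplanes with $c_H=i$. There are nonzero homogeneous polynomials $g_i$ such that*
$$f_0g_0^3+f_1g_1^3+f_2g_2^3=0,\tag{0.2}$$
*where the three terms have the same degree, smaller than $d$.*

(ii) *We have $e_3=\beta_3$, and $H^1(F)_\zeta$ has Hodge type $(1,0)$.*

Every real arrangement satisfies (0.1) by Melchior's inequality [11].

Xie, Yu and Zheng [18] recently proved that $e_k=0$ for $k\ge6$, and also for $k=5$ if $D$ is real. For real arrangements containing a sharp pair of lines, eigenvalues of even order were excluded by Xie and Yu [17]. For order 2 we do not need that assumption.

**Theorem 3.** *If $D$ is real, then $e_2=0$.*

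Combining these results, we get the following.

**Corollary 1.** *If $D$ is real, the characteristic polynomial of the monodromy on $H^1(F,\mathbf C)$ is*
$$(t-1)^{d-1}(t^2+t+1)^{\beta_3}(t^2+1)^{e_4}.$$
*We have $e_4=0$, and hence the combinatorial formula*
$$b_1(F)=d-1+2\beta_3,$$
*in each of the following cases:*

(a) *$d$ is not divisible by $4$;*

(b) $\sum_{4\mid m}m^2\nu_m<d^2$;

(c) *all $m_p$ are at most $r$, and $d$ exceeds a constant depending only on $r$.*

Let $n_{f,\alpha}$ be the coefficients of the spectrum. For $n=3$ they are explicit functions of $d$ and the $\nu_m$ by [3], Theorem 3. We can now split them according to the cohomological degree.

**Corollary 2.** *Assume $D$ is real and $n=3$. Let $\alpha\in(0,3)$ be rational, $q=\lfloor3-\alpha\rfloor$, and $\lambda=\exp(-2\pi\sqrt{-1}\,\alpha)$. If $\lambda\ne1,\pm\sqrt{-1}$, then for the Hodge filtration we have*
$$\dim{\rm Gr}^qH^1(F)_\lambda=\begin{cases}\beta_3&\text{if }\alpha=5/3\text{ or }7/3,\\0&\text{otherwise,}\end{cases}$$
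$$\dim{\rm Gr}^qH^2(F)_\lambda=n_{f,\alpha}+\dim{\rm Gr}^qH^1(F)_\lambda .$$

We do not settle the eigenvalues $\pm\sqrt{-1}$ outside the cases (a)–(c), nor the problem for arbitrary complex arrangements.

The idea of the proof of Theorem 2 is as follows. On each line of $f_2=0$ in $\mathbf P^2$, the ratio $f_1/f_0$ has a distinguished cube root, and similarly for the other indices. These roots define a parabolic structure on a sum of three line bundles. At a triple point with three different values of $c$, the three parabolic lines are coplanar, and this lowers the discriminant. Condition (0.1) makes the discriminant negative. Then Bogomolov's theorem gives a destabilizing subsheaf, from which we extract (0.2).

Producing curves from an unstable bundle is the method of Reider [15]. Parabolic Chern numbers were applied to line arrangements, for a different bundle, by Panov [12]. The link between relations like (0.2) and the Alexander polynomial is due to Cogolludo-Agustín and Libgober [4], [10]. For topological line arrangements the first Betti number is not combinatorial, see [16].

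Section 1 collects known results and a numerical lemma. In Section 2 we construct the vector bundle and compute its discriminant. Theorems 1 and 2 are proved in Section 3. Theorem 3 and the corollaries are proved in Section 4.

## 1. Preliminaries

**1.1. Reduction to line arrangements.** The Milnor fiber is the $d$-fold cyclic covering of the projective complement in which every meridian acts by the same generator. Restriction to a general 3-dimensional subspace preserves the fundamental group of this complement [8]. So it preserves $H^1(F)$ with its monodromy. It also preserves the edges of codimension 2, and the subspace can be chosen real.

We therefore assume from now on that $n=3$. We view $D$ as a set of $d$ lines in $\mathbf P^2$, not all through one point, and call their intersection points *vertices*. As in [3], the monodromy is $(T^*)^{-1}$, where $T:F\to F$ is multiplication by $\exp(2\pi\sqrt{-1}/d)$.

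**1.2. Known results.** We will use the following.

(a) We have $e_3\le\beta_3$. See [5] and [13], Theorem 11.3, together with [14], Lemma 3.1.

(b) For $\lambda\ne1$, the space $H^1(F)_\lambda$ comes from a smooth compactification of $F$, so it has pure weight 1. See [18], Lemma 3.1.

(c) If $k>1$ and $\sum_{k\mid m}m^2\nu_m<d^2$, then $e_k=0$. If $D$ is real, then $e_k=0$ for all $k\ge5$. See [18], Theorems 4.1 and 1.8.

(d) If $D$ is real, then $\nu_2\ge3+\sum_{m\ge4}(m-3)\nu_m$. See [11].

**1.3. Cocycles.** Fix a nonconstant cocycle $c$. For $i\in\{0,1,2\}=\mathbf F_3$, let $D_i$ be the set of lines with $c_H=i$. Let $d_i=|D_i|$, and let $m_{p,i}$ be the number of lines of $D_i$ through a vertex $p$. At most one $D_i$ is empty. In particular, $f_i/f_j$ is not a cube if $i\ne j$.

Call a vertex *mixed* if $c$ is not constant on the lines through it, and let $\mathcal M$ be the set of mixed vertices. For $p\in\mathcal M$, both $m_p$ and $m_{p,1}+2m_{p,2}$ are divisible by 3. Hence
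$$m_{p,0}\equiv m_{p,1}\equiv m_{p,2}\pmod3 .\tag{1.3.1}$$
If $H\in D_l$ and $i\ne l$, then $d_i=\sum_{p\in H\cap\mathcal M}m_{p,i}$. Applying this to two nonempty classes $D_l$, we get
$$d_0\equiv d_1\equiv d_2\pmod 3 .\tag{1.3.2}$$
In particular $3\mid d$.

Let $\mathcal R\subset\mathcal M$ be the set of mixed triple points, and put $R=|\mathcal R|$. For $p\in\mathcal R$ all three $m_{p,i}$ equal 1. For $p\in\mathcal M\setminus\mathcal R$, the number $m_p$ is a multiple of 3 and at least 6.

Let $X\to\mathbf P^2$ be the blow-up of $\mathcal M$, with exceptional curves $E_p$. We write $h$ for the pull-back of the class of a line to any surface over $\mathbf P^2$. Let $C_i\subset X$ be the proper transform of the curve $f_i=0$. The $C_i$ are reduced and pairwise disjoint. Put $C=C_0+C_1+C_2$.

**1.4. Lemma.** *If (0.1) holds, then $C^2+3R>0$.*

*Proof.* Since $C_i^2=d_i^2-\sum_{p\in\mathcal M}m_{p,i}^2$, we have
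$$C^2+3R=\sum_id_i^2-\sum_{p\in\mathcal M\setminus\mathcal R}\sum_im_{p,i}^2 .$$
Counting ordered pairs of lines in the same class by their intersection point gives
$$\sum_id_i(d_i-1)=\sum_{p\notin\mathcal M}m_p(m_p-1)+\sum_{p\in\mathcal M\setminus\mathcal R}\sum_im_{p,i}(m_{p,i}-1).$$
Therefore
$$C^2+3R=d+\sum_{p\notin\mathcal M}m_p(m_p-1)-\sum_{p\in\mathcal M\setminus\mathcal R}m_p .$$
No double point is mixed, so the first sum is at least $2\nu_2$. The second is at most $\sum_{j\ge2}3j\nu_{3j}$. ∎

**1.5. Bogomolov instability.** Let $V$ be a vector bundle of rank $r$ on a smooth complex projective surface $Y$. Its discriminant is
$$\Delta(V)=2rc_2(V)-(r-1)c_1(V)^2=c_1(V)^2-2r\,{\rm ch}_2(V).$$
The last expression does not change if ${\rm ch}(V)$ is multiplied by $e^G$ for a $\mathbf Q$-divisor $G$.

Assume $\Delta(V)<0$. By Bogomolov's theorem ([1], [9], Theorem 7.3.3), there is a saturated subsheaf $V'$ of rank $r'$, with $0<r'<r$, such that
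$$\xi=c_1(V')/r'-c_1(V)/r$$
has positive square and positive degree on ample divisors. By the Hodge index theorem, $\xi\cdot h>0$ for every nef and big divisor $h$.

Fix such an $h$, and define the slope by
$$\mu(V')=\frac{c_1(V')\cdot h}{{\rm rank}(V')\,h^2}.$$
The slopes of the nonzero subsheaves of $V$ have bounded denominators and are bounded above. The sum of two subsheaves of maximal slope again has maximal slope. So there is a unique largest subsheaf of maximal slope. It is saturated, and its slope exceeds $\mu(V)$. By uniqueness, it is stable under any finite group acting on $(Y,V)$ and preserving $h$.

## 2. The vector bundle associated with a cocycle

In this section we keep the notation of (1.3), and assume that the lines and the $f_i$ are defined over a subfield $\Bbbk\subset\mathbf C$ with $\zeta\notin\Bbbk$.

By Zorn's lemma we may take $\Bbbk$ maximal with this property. A cubic extension of $\Bbbk$ cannot contain $\zeta$. Hence *every element of $\Bbbk$ has exactly one cube root in $\Bbbk$*. For a real arrangement, $\Bbbk=\mathbf R$.

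**2.1. Three line bundles.** By (1.3.1–2) we can write
$$d_i=3a_i+\varepsilon,\qquad m_{p,i}=3a_{p,i}+\varepsilon_p\quad(p\in\mathcal M),$$
where $\varepsilon,\varepsilon_p\in\{0,1,2\}$ do not depend on $i$. Define divisor classes on $X$ by
$$L_i=a_ih-\sum_{p\in\mathcal M}a_{p,i}E_p,\qquad G=\varepsilon h-\sum_{p\in\mathcal M}\varepsilon_pE_p .$$
Then
$$C_i\sim3L_i+G.\tag{2.1.1}$$
Set $U=\bigoplus_i\mathcal O_X(L_i)$. Away from the exceptional curves, $U$ is the pull-back of $\bigoplus_i\mathcal O_{\mathbf P^2}(a_i)$. The same holds near $E_p$ for $p\in\mathcal R$, since $a_{p,i}=0$ there.

If $\{i,j,l\}=\{0,1,2\}$, then $f_j/f_i$ is a nowhere vanishing section of $\mathcal O_X(3L_j-3L_i)$ on a neighborhood of $C_l$.

**2.2. Lemma.** *There is a unique isomorphism*
$$\varphi_{ij}:\mathcal O_X(L_i)|_{C_l}\to\mathcal O_X(L_j)|_{C_l}$$
*defined over $\Bbbk$ such that $\varphi_{ij}^3=f_j/f_i$.*

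*Proof.* The cube roots of $f_j/f_i$ form an étale triple covering of $C_l$, defined over $\Bbbk$. We need a section over $\Bbbk$.

Let $H\cong\mathbf P^1_\Bbbk$ be a component of $C_l$. The bundle $\mathcal O_X(L_j-L_i)|_H$ has degree 0, so it has a nowhere vanishing section $\sigma$ over $\Bbbk$. On $H$ we have $f_j/f_i=a\sigma^3$ with $a\in\Bbbk^*$. So the covering has exactly one section over $H$ defined over $\Bbbk$.

A point where components of $C_l$ meet is $\Bbbk$-rational, and the fiber over it has exactly one $\Bbbk$-point. Hence the sections on the components agree at that point. As the covering is étale and $C_l$ is reduced, they define a section over $C_l$. ∎

By uniqueness, $\varphi_{ji}=\varphi_{ij}^{-1}$. Define a line subbundle $S\subset U|_C$ by
$$S|_{C_l}=\{(v_0,v_1,v_2)\mid v_l=0,\ v_j=\varphi_{ij}v_i\}.\tag{2.2.1}$$
Thus $S|_{C_l}\cong\mathcal O_X(L_i)|_{C_l}$ for either $i\ne l$.

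**2.3. Lemma.** *For $p\in\mathcal R$ there is a surjection $\lambda_p:U|_{E_p}\to\mathcal O_{E_p}$ which vanishes on the fibers of $S$ at all three points of $C\cap E_p$.*

*Proof.* Trivialize $\mathcal O_{\mathbf P^2}(1)$ near $p$ by a linear form over $\Bbbk$. Then $U|_{E_p}=\mathcal O_{E_p}^3$, and the $f_i$ become functions vanishing at $p$ with pairwise independent differentials. Since every element of $\Bbbk$ is a cube, the relation among these differentials can be written
$$\lambda_0^3\,df_0+\lambda_1^3\,df_1+\lambda_2^3\,df_2=0\ \text{ at }p,\qquad\lambda_i\in\Bbbk^* .$$
At the point $C_l\cap E_p$, the function $f_j/f_i$ takes the value $-\lambda_i^3/\lambda_j^3$. By uniqueness of cube roots in $\Bbbk$, the value of $\varphi_{ij}$ there is $-\lambda_i/\lambda_j$. So $\lambda_p(v)=\sum_i\lambda_iv_i$ has the required property. ∎

**2.4. Construction.** Define a vector bundle $W$ on $X$ by the exact sequence
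$$0\to W\to U\xrightarrow{(\lambda_p)}\bigoplus_{p\in\mathcal R}\mathcal O_{E_p}\to0 .\tag{2.4.1}$$
The curves $E_p$ meet $C$ transversally at smooth points of $C$. So $W|_C$ is the subsheaf of $U|_C$ consisting of the sections killed by $\lambda_p$ at the points of $C\cap E_p$. It contains $S$ by Lemma (2.3). A local generator of $S$ vanishes nowhere in $U|_C$, and therefore nowhere in $W|_C$. Thus $S$ is a line subbundle of $W|_C$.

We now give $S$ the parabolic weight $2/3$. To work with an ordinary vector bundle, we pass to a covering. Fix a linear form $x$, and adjoin to $K=\mathbf C(\mathbf P^2)$ the cube roots of the functions
$$x^{d_j-d_i}f_i/f_j .\tag{2.4.2}$$
Let $\pi:Y\to X$ be the minimal resolution of the normalization of $X$ in this Galois extension. The Galois group acts on $Y$.

The divisor of (2.4.2) on $X$ is congruent to $C_i-C_j$ modulo 3. Since $C_i$ and $C_j$ are disjoint, it follows that
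$$\pi^*C_i=3B_i$$
for effective divisors $B_i$ on $Y$. Put $B=B_0+B_1+B_2$. The scheme $2B$ is contained in $\pi^*C$, so bundles on $C$ can be pulled back to it. Define
$$V={\rm Ker}\bigl(\pi^*W(2B)\to\pi^*(W|_C/S)(2B)|_{2B}\bigr).$$
This is the kernel of a surjection onto a locally free sheaf on a Cartier divisor, so it is a vector bundle of rank 3. It is equivariant for the Galois group, and there is an exact sequence
$$0\to\pi^*W\to V\to\pi^*S(2B)|_{2B}\to0 .\tag{2.4.3}$$

**2.5. Proposition.** *We have*
$$\Delta(V)=-\tfrac23\,(\deg\pi)\,(C^2+3R),\qquad\mu(V)=\frac{d-\varepsilon}3 .$$

*Proof.* All the classes involved are pull-backs of rational classes on $X$, so we compute on $X$. We multiply each Chern character by $e^{G/3}$.

By (2.1.1), the bundle $U$ contributes
$$\sum_ie^{C_i/3}=3+\tfrac13C+\tfrac1{18}C^2 .$$
For $p\in\mathcal R$ we have $G\cdot E_p=1$ and $E_p^2=-1$. So $\mathcal O_{E_p}$ contributes
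$$e^{G/3}(1-e^{-E_p})=E_p+\tfrac56[{\rm pt}] .$$
For $i\ne l$ we have $C_i\cdot C_l=0$. So the part of the last term of (2.4.3) supported on $B_l$ contributes
$$e^{C_i/3}(e^{2C_l/3}-1)=\tfrac23C_l+\tfrac29C_l^2 .$$

Put $E=\sum_{p\in\mathcal R}E_p$. By (2.4.1) and (2.4.3), the class ${\rm ch}(V)\,e^{\pi^*G/3}$ is the pull-back of
$$3+(C-E)+\bigl(\tfrac5{18}C^2-\tfrac56R\,[{\rm pt}]\bigr).$$
Since $C\cdot E=3R$ and $E^2=-R$, we obtain
$$\frac{\Delta(V)}{\deg\pi}=(C^2-7R)-6\bigl(\tfrac5{18}C^2-\tfrac56R\bigr)=-\tfrac23C^2-2R .$$
Finally $c_1(V)=\pi^*(C-E-G)$, which gives the slope. ∎

**2.6. Slopes of invariant subsheaves.** Let $V'\subset V$ be a saturated subsheaf of rank 1 or 2 which is stable under the Galois group. By Galois descent, its generic fiber is defined over $K$. Curves contracted by $Y\to\mathbf P^2$ have $h$-degree 0, so they can be ignored when computing slopes. Outside these curves and $B$, the bundle $V$ is the pull-back of $\bigoplus_i\mathcal O_{\mathbf P^2}(a_i)$.

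Let $H$ be a line of $D$. At its generic point choose a basis $(\sigma,v,v')$ of $U$ such that $\sigma|_H$ generates $S$. At the generic point of a curve of $Y$ dominating $H$, let $b$ be a local equation of $B$. Then $b^3$ generates the pull-back of the ideal of $H$, and
$$(b^{-2}\sigma,\ v,\ v')\ \text{ is a basis of }V.\tag{2.6.1}$$
The part of $B$ dominating $H$ has intersection number $h^2/3$ with $h$ on $Y$.

(a) *Suppose $V'$ has rank 1.* It is given generically by a map
$$g=(g_0,g_1,g_2):\mathcal O_{\mathbf P^2}(a)\to\bigoplus_i\mathcal O_{\mathbf P^2}(a_i),$$
where the forms $g_i$ have no common factor. Let $\Sigma$ be the set of lines $H$ of $D$ such that $g|_H$ lies in $S$ generically.

If $H\in\Sigma$, then $g$ is a unit multiple of $\sigma$ modulo $b^3$. So $b^{-2}g$ generates $V'$ locally by (2.6.1). If $H\notin\Sigma$, then $g$ itself generates $V'$. Hence
$$\mu(V')=a+\tfrac23|\Sigma| .\tag{2.6.2}$$

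(b) *Suppose $V'$ has rank 2.* It is generically the kernel of a map
$$g=(g_0,g_1,g_2):\bigoplus_i\mathcal O_{\mathbf P^2}(a_i)\to\mathcal O_{\mathbf P^2}(a),$$
where the $g_i$ have no common factor. Let $\Sigma$ be the set of lines $H$ of $D$ such that $g|_H$ kills $S$ generically.

If $H\in\Sigma$, then $g(\sigma)$ is divisible by $b^3$, and the local image of $V$ is $\mathcal O_Y$. If $H\notin\Sigma$, the local image is $b^{-2}\mathcal O_Y$. Hence
$$\mu(V/V')=a+\tfrac23(d-|\Sigma|).\tag{2.6.3}$$

## 3. Proofs of Theorems 1 and 2

**3.1. Proof of Theorem 2 (i).** Constants can be absorbed in the $g_i$, so we may assume that the $f_i$ are defined over $\Bbbk$. By Lemma (1.4) and Proposition (2.5), we have $\Delta(V)<0$. By (1.5) there is a Galois-stable saturated subsheaf $V'$ of rank 1 or 2 with
$$\mu(V')>\frac{d-\varepsilon}3>\mu(V/V').$$
Let $g$, $a$ and $\Sigma$ be as in (2.6), and put $s=|\Sigma|\le d$.

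*The case of rank 2.* The forms $f_ig_i^3$ have the common degree $\delta=3a+\varepsilon$. By (2.6.3),
$$\delta<2s-d\le s .$$
Let $H\in\Sigma\cap D_l$, and let $\{i,j,l\}=\{0,1,2\}$. On $H$ we have $f_l=0$ and $g_i+\varphi_{ij}g_j=0$. Since $\varphi_{ij}^3=f_j/f_i$, the form $\sum_if_ig_i^3$ vanishes on $H$.

This form vanishes on $s$ lines and has degree smaller than $s$, so it is zero. If some $g_l$ were zero, the other two would be nonzero and $f_i/f_j$ would be a cube. This is excluded by (1.3). So we get (0.2), in degree $\delta<d$.

*The case of rank 1.* The homogeneous rational functions $x_i=g_i^3/f_i$ have the common degree $\delta=-3a-\varepsilon$. By (2.6.2),
$$\delta<2s-d .\tag{3.1.1}$$
Consider
$$Q=x_0^2+x_1^2+x_2^2-2x_0x_1-2x_0x_2-2x_1x_2 .$$
For $\{i,j,l\}=\{0,1,2\}$ we can write
$$Q=(x_i-x_j)^2-2x_l(x_i+x_j)+x_l^2 .$$

Let $H\in\Sigma\cap D_l$. By (2.2.1), $g_l=0$ and $g_j=\varphi_{ij}g_i$ on $H$. So ${\rm ord}_Hx_l\ge2$ and ${\rm ord}_H(x_i-x_j)\ge1$, while $x_i$ and $x_j$ have no pole along $H$. Thus ${\rm ord}_HQ\ge2$.

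Along each of the other $d-s$ lines of $D$ we have ${\rm ord}_HQ\ge-2$, and $Q$ has no further poles. If $Q\ne0$, this gives $2\delta\ge2s-2(d-s)$, contradicting (3.1.1). Hence $Q=0$.

If $x_l=0$, then $x_i=x_j\ne0$, and $f_i/f_j$ would again be a cube. So all the $x_i$ are nonzero. The three functions
$$2x_0,\qquad x_2-x_0-x_1,\qquad x_1-x_0-x_2$$
have sum zero. Since $Q=0$, their squares are $4x_0^2$, $4x_0x_1$ and $4x_0x_2$. Multiplying them by a common factor, we obtain nonzero, pairwise coprime forms $y_i$ of the same degree such that
$$y_0+y_1+y_2=0,\qquad(y_0^2:y_1^2:y_2^2)=(x_0:x_1:x_2).$$

Let $P$ be an irreducible form. Since ${\rm ord}_Px_i\equiv-{\rm ord}_Pf_i\pmod3$, the class of
$${\rm ord}_Py_i-{\rm ord}_Pf_i\pmod 3$$
does not depend on $i$. At most one $y_i$ and at most one $f_i$ are divisible by $P$. So both orders vanish for some $i$, and the class is zero. As $f_i$ is reduced, $y_i$ is $f_i$ times the cube of a form. This is a relation of the form (0.2).

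Finally, multiplying the $x_i$ by the equations of the lines outside $\Sigma$ gives forms of degree $\delta+d-s<s\le d$. These are proportional to the coprime forms $y_i^2$. Hence $2\deg y_i<d$. ∎

**3.2. Proofs of Theorem 2 (ii) and Theorem 1.** By (1.2)(a) we may assume $\beta_3>0$, so that $3\mid d$. We use a Mordell–Weil group as in [4].

Let $w^3=f/x^d$, and let $\tau$ be the automorphism of $K(w)$ over $K$ with $\tau^*w=\zeta w$. Choose a smooth projective model $Z\to\mathbf P^2$ of $K(w)$ on which $\tau$ acts, and which is the étale triple covering over the complement of $D$. Setting $w=x^{-d/3}$ defines a dominant morphism $F\to Z$. It induces an injection $H^1(Z)\to H^1(F)$ under which $\tau^*$ corresponds to the monodromy. Put
$$\Omega=\{\eta\in H^0(Z,\Omega^1_Z)\mid\tau^*\eta=\zeta\eta\}.$$
Then $\dim\Omega\le e_3\le\beta_3$. Both assertions of (ii) will follow from
$$\beta_3\le\dim\Omega .\tag{3.2.1}$$

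Consider the smooth cubic curve
$$\mathcal E=\{y_0+y_1+y_2=0,\ u^3=y_0y_1y_2\}\subset\mathbf P^3 ,$$
on which $\tau$ acts by $u\mapsto\zeta u$. Its holomorphic form $\theta=(y_0dy_1-y_1dy_0)/u^2$ satisfies $\tau^*\theta=\zeta\theta$. The fixed points of $\tau$ are the three points $o_i=\{y_i=0\}$. Taking $o_0$ as origin, we identify the group ${\rm Ker}(1-\tau)$ with $\mathbf F_3$ by $o_i\mapsto i$.

Let $\Lambda$ be the group of $\tau$-equivariant morphisms $Z\to\mathcal E$. It is a $\mathbf Z[\zeta]$-module, with $\zeta$ acting by $\tau$. The constant morphisms form a submodule $\Lambda_0\cong\mathbf F_3$. The quotient $\Lambda/\Lambda_0$ embeds in ${\rm Hom}({\rm Alb}\,Z,\mathcal E)$, so it is free of some finite rank $\rho$ over $\mathbf Z[\zeta]$. Hence
$$\dim_{\mathbf F_3}\Lambda/(1-\zeta)\Lambda\le1+\rho .\tag{3.2.2}$$
The analytic representation of ${\rm Hom}({\rm Alb}\,Z,\mathcal E)\otimes\mathbf R$ is injective. So $\psi\mapsto\psi^*\theta$ gives a $\mathbf C$-linear injection of $(\Lambda/\Lambda_0)\otimes_{\mathbf Z}\mathbf R$ into $\Omega$. Thus $\rho\le\dim\Omega$.

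For each line $H$ of $D$, there is a unique curve in $Z$ dominating $H$, and $\tau$ fixes it pointwise. Any $\psi\in\Lambda$ maps this curve to a fixed point $c_H(\psi)\in\mathbf F_3$. This defines a homomorphism
$$\Lambda/(1-\zeta)\Lambda\to\mathbf F_3^{\,d},\qquad\psi\mapsto(c_H(\psi))_H .\tag{3.2.3}$$
Its image contains the constant cocycles.

Let $c$ be a nonconstant cocycle, and take the $g_i$ from (i). The equivariant rational map
$$\psi=\bigl(f_0g_0^3:f_1g_1^3:f_2g_2^3:g_0g_1g_2\,x^{d/3}w\bigr):Z\dashrightarrow\mathcal E$$
is a morphism, since $\mathcal E$ is an elliptic curve.

Let $H\in D_l$. The order of $f_ig_i^3$ along $H$ is congruent to 1 modulo 3 for $i=l$, and to 0 otherwise. By (0.2), the smallest of the three orders is attained at least twice. So it is attained exactly for the two indices $i\ne l$, and $c_H(\psi)=l$.

Thus the image of (3.2.3) contains the space of all cocycles, which has dimension $1+\beta_3$. By (3.2.2) we get $\beta_3\le\rho$. This proves (3.2.1), and hence Theorem 2.

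If $D$ is real, then (0.1) follows from (1.2)(d), because $m\le2(m-3)$ for $m\ge6$. So Theorem 1 follows from Theorem 2 and (1.1). ∎

**3.3. Example.** The cubes in (0.2) cannot be omitted. Let $r\ge4$ with $r\equiv1\pmod3$, and take the monomial arrangement given by
$$f_0=x(y^r-z^r),\qquad f_1=y(z^r-x^r),\qquad f_2=z(x^r-y^r).$$
It is defined over the $r$-th cyclotomic field, which does not contain $\zeta$. We have $d=3r+3$, $\nu_2=3r$, $\nu_3=r^2$ and $\nu_{r+2}=3$, so (0.1) holds.

The three factors define a cocycle, whose multiplicities at each coordinate point are $r,1,1$ in some order. The $f_i$ are linearly independent. Relation (0.2) holds with $g_0,g_1,g_2$ the $(r-1)/3$-th powers of $x,y,z$.

## 4. Proofs of Theorem 3 and Corollaries 1–2

In this section $D$ is real. The use of chambers to study $H^1(F)$ goes back to [19], see also [17].

**4.1. Corners.** A *chamber* is a connected component of the complement of the lines in $\mathbf P^2(\mathbf R)$. Since the lines are not concurrent, each chamber is a convex polygon. A *corner* is a pair consisting of a chamber and one of its vertices. There are $2m_p$ corners at a vertex $p$, forming $m_p$ opposite pairs.

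**4.2. Lemma.** *Suppose that a nonempty set of corners is marked, and that no chamber has exactly one marked corner. Then some vertex has at least one and at most seven marked corners.*

*Proof.* Lift the arrangement and the marking to the sphere $S^2$. Let $N$ be the number of vertices having a marked corner. This set of vertices is antipodally symmetric, and $N\ge4$. It is enough to show that fewer than $8N$ corners are marked.

In a chamber with exactly two marked corners, join their vertices by a geodesic arc. This is a side or a diagonal of the chamber. In a chamber with $j\ge3$ marked corners, draw the sides of the convex $j$-gon spanned by their vertices, and call this $j$-gon a *core*.

After identifying arcs that coincide, we get a simple graph embedded in $S^2$. No arc contains a vertex of the arrangement in its interior. No great circle of the arrangement crosses an arc transversally at an interior point. Add further edges, not necessarily geodesic, to obtain a triangulation of $S^2$ with the same $N$ vertices. It has $2N-4$ triangles.

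Give each marked corner weight 1, and move the weights to the triangles as follows.

- A chamber with $j\ge3$ marked corners divides its weight equally among the $j-2$ triangles in its core.
- A chamber with two marked corners gives its weight 2 to one triangle adjacent to its arc, on a side of the arc where the chamber lies.

A triangle in a core receives $j/(j-2)\le3$, and nothing else. Any other triangle receives at most 2 through each of its sides. We claim that it cannot receive weight through all three.

Suppose it does. Then its sides are three of the original geodesic arcs. They do not form a great circle, since no arc contains the antipode of a vertex in its interior. So they bound a convex spherical triangle. Our triangle is this convex one, because the other complementary region contains the three antipodal vertices.

No great circle of the arrangement meets its interior, since such a circle would cross one of its sides. Hence it lies in a single chamber, and all three weights come from that chamber. But a chamber with two marked corners has only one arc. This proves the claim.

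So every triangle receives at most 4, and the total weight is at most $8N-16$. ∎

**4.3. Proof of Theorem 3.** Suppose $e_2\ne0$, so that $d$ is even. Let $X'$ be the blow-up of $\mathbf P^2$ at all the vertices, with exceptional curves $E_p$. Let $\bar Z$ be the normalization of $X'$ in $K(w)$, where now $w^2=f/x^d$ with $f$ and $x$ real.

The covering $\bar Z\to X'$ is branched along the lines and along the $E_p$ with $m_p$ odd. So $\bar Z$ has only ordinary double points. Let $Z$ be its minimal resolution, and let $Z_p\subset Z$ be the curve dominating $E_p$. If $m_p$ is odd, $Z_p$ is rational. If $m_p$ is even, $Z_p$ is a double covering of $E_p$ branched at $m_p$ real points. The curves dominating the lines of $D$ are rational.

By (1.2)(b), $Z$ carries a nonzero holomorphic 1-form $\eta$. Every such form is anti-invariant, so it is $w$ times a rational 1-form on $\mathbf P^2$. The space of these forms is stable under conjugation of the coefficients. We may therefore assume that $\eta/w$ has real coefficients. The local primitives of $\eta$ are constant on rational curves, and descend to $\bar Z$.

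The lines through $p$ cut the circle $E_p(\mathbf R)$ into $m_p$ arcs, one for each pair of opposite corners at $p$. The integral of $\eta$ over a lift of such an arc is well defined up to sign. We call it the *period* of the two corners, and we mark the corners with nonzero period. We verify three properties.

(a) *No chamber has exactly one marked corner.* The closure of a chamber in $X'(\mathbf R)$ is a closed disk. Its boundary consists of segments of lines and one arc for each corner. The covering is trivial over the open chamber. A section extends continuously to the boundary, since locally the covering is given by the square root of a unit times a monomial, and the disk is a half-plane or a quadrant.

So the total increment of a primitive of $\eta$ around the lifted boundary is zero. The segments contribute nothing, because they lift into rational curves. Hence a signed sum of the periods of the corners of the chamber vanishes. This proves (a).

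(b) *If $\eta|_{Z_p}\ne0$, then at least eight corners at $p$ are marked.* In this case $m_p$ is even. Lift one of the two closed half-spheres of $E_p$ bounded by $E_p(\mathbf R)$ to $Z_p$. Let $u_1+\sqrt{-1}\,u_2$ be a primitive of $\eta$ on it, with $u_1,u_2$ real.

Since $\eta/w$ is real, $\eta$ is alternately real and purely imaginary along the $m_p$ boundary arcs. As the primitive is holomorphic and nonconstant, Stokes' theorem gives
$$\oint u_1\,du_2=\iint du_1\wedge du_2\ne0 .$$

Suppose that all the real arcs have period zero. Then $u_1$ takes one and the same constant value on all the imaginary arcs, while $du_2=0$ on the real arcs. So $\oint u_1\,du_2$ is a constant multiple of $\oint du_2=0$, a contradiction.

Thus some real arc has nonzero period. The periods of the real arcs sum to $\oint du_1=0$, so at least two of them are nonzero. The same argument applies to the imaginary arcs. This gives four arcs, and hence eight marked corners.

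(c) *There is a vertex $p$ with $\eta|_{Z_p}\ne0$.* Otherwise $\eta$ restricts to zero on every component of the total preimage in $Z$ of a line of $D$. Then the class of $\sqrt{-1}\,\eta\wedge\bar\eta$ has intersection number zero with $h$. But this number is the integral of $\sqrt{-1}\,\eta\wedge\bar\eta$ against the pull-back of the Fubini–Study form, which is positive.

If $\eta|_{Z_p}=0$, no corner at $p$ is marked. So (a), (b) and (c) contradict Lemma (4.2). ∎

**4.4. Proof of Corollary 1.** The formula for the characteristic polynomial follows from Theorems 1 and 3 together with (1.2)(c). In case (a) we have $e_4=0$ because the order of the monodromy divides $d$. In case (b) it follows from (1.2)(c).

For case (c) we use the following theorem from [21]. For $\gamma>0$ and $r'\ge5$, every sufficiently large set of $d$ points in $\mathbf R^2$ with at least $\gamma d^2$ collinear four-element subsets contains $r'$ collinear points.

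Suppose (b) fails. Since $m^2\le16\binom m4$ for $m\ge4$, the points dual to the lines of $D$ have at least $d^2/16$ collinear four-element subsets. For $d$ large in terms of $r$, this gives a vertex with $m_p>r$. So (c) implies (b). ∎

**4.5. Proof of Corollary 2.** By Corollary 1, the only eigenvalues on $H^1(F)$ to be considered are $\zeta$ and $\zeta^{-1}$. By Theorem 2 (ii), $H^1(F)_\zeta$ has dimension $\beta_3$ and type $(1,0)$. This corresponds to $\alpha=5/3$. Its complex conjugate has type $(0,1)$, and corresponds to $\alpha=7/3$. This proves the first formula. The second follows from the definition of the spectrum,
$$n_{f,\alpha}=\dim{\rm Gr}^qH^2(F)_\lambda-\dim{\rm Gr}^qH^1(F)_\lambda .\qquad∎$$

**4.6. Remark.** The argument of (4.3) does not exclude eigenvalues of order 4. For such an eigenvalue, one of the four periods at a quadruple point can vanish while the other three do not. That vertex then has six marked corners, which is compatible with Lemma (4.2).
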